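# The sharp constant in logarithmic tracking on relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sisto proved that an $n$-step simple random walk on a relatively hyperbolic group lies at expected Hausdorff distance $O(\log n)$ from the geodesics joining its endpoints. We prove exact laws for this distance. If the peripheral subgroups have subexponential growth, it is almost surely asymptotic to $D^{-1}\log n$, where $D$ is the decay exponent of the squared Green function summed over spheres. For hyperbolic groups and finite-volume hyperbolic 3-manifold groups, its expectation is $D^{-1}\log n+O(1)$ and its variance is bounded. For all non-trivial relatively hyperbolic groups, we find the exact constants for the distance to the transient part of a geodesic and for the largest peripheral projection. Finally, we construct a simple random walk on a free product for which the distance to the full geodesic, divided by $\log n$, has no limit.

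## 1. Introduction

Let $\Gamma$ be a finitely generated group, hyperbolic relative to a finite collection $\mathcal P$ of subgroups. We assume that it is *non-trivial* in the sense of [S1]: it is not virtually cyclic, and each $P\in\mathcal P$ has infinite index. Finite peripheral subgroups can be discarded, so we assume that each $P\in\mathcal P$ is infinite. The case $\mathcal P=\emptyset$ is that of non-elementary hyperbolic groups.

Fix any word metric $d$ and write $|g|=d(1,g)$. We identify geodesics with their vertex sets. Let $\mu$ be a symmetric probability measure whose finite support generates $\Gamma$. Let $(X_n)$ be the $\mu$-random walk from $1$, and put $\omega_n=\{X_0,\dots,X_n\}$. We study

$$
T_n=\max_\gamma d_{\rm Haus}(\omega_n,\gamma),\qquad
T_n^{\rm tr}=\max_\gamma d_{\rm Haus}(\omega_n,\operatorname{tr}\gamma),\qquad
M_n=\max_Y d(\pi_Y(1),\pi_Y(X_n)).
$$

Here $\gamma$ ranges over the geodesics from $1$ to $X_n$, and $\operatorname{tr}\gamma$ is the set of transient vertices of $\gamma$ (see Section 2). The set $Y$ ranges over the left cosets of the peripheral subgroups, and $\pi_Y$ is a closest point projection. We put $M_n=0$ if $\mathcal P=\emptyset$.

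### Previous results

Logarithmic tracking is due to Ledrappier [L] for free groups and to Blachère, Haïssinsky and Mathieu [BHM] for hyperbolic groups. Sisto [S1, Theorems 1.1 and 4.2] proved that $T_n$ and $T_n^{\rm tr}$ are $O(\log n)$, in expectation and with high probability, in the setting above.

Mathieu and Sisto [MS] proved exponential deviation inequalities, and hence logarithmic upper bounds, for walks with exponential tails on acylindrically hyperbolic groups. Choi [C] proved tracking bounds under general moment conditions for spaces with contracting isometries. Sisto and Taylor [ST] showed that $C^{-1}\log n\le M_n\le C\log n$ with probability tending to one.

These results concern the order of magnitude. To my knowledge, neither the value nor the existence of $\lim T_n/\log n$ was known, even for general hyperbolic groups.

### New results

Let $G(x,y)=\sum_{n\ge0}\mu^{*n}(x^{-1}y)$ be the Green function, and write $G(g)=G(1,g)$. Put $\Pi=\{1\}\cup\bigcup_{P\in\mathcal P}P$. For real $r$ define

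$$
b(r)=\sum_{g\in\Gamma,\ |g|\ge r}G(g)^2,\qquad
a(r)=\sum_{h\in\Pi,\ |h|\ge r}G(h).
$$

We show that the limits

$$
D=\lim_{r\to\infty}\frac{-\log b(r)}r\in(0,\infty),\qquad
\alpha=\lim_{r\to\infty}\frac{-\log a(r)}r\in(0,\infty]
$$

exist, and that $\alpha=\infty$ exactly when $\mathcal P=\emptyset$.

**Theorem 1.** *Let $\Gamma$ be any non-trivial relatively hyperbolic group, and put $\kappa=\max\{1/D,\,1/(2\alpha)\}$.*

*(a) Almost surely, and in $L^p$ for every $p<\infty$,*

$$
\frac{T_n^{\rm tr}}{\log n}\to\kappa,\qquad \frac{M_n}{\log n}\to\frac1\alpha .
$$

*(b) Almost surely,*

$$
\frac1D\le\liminf_{n\to\infty}\frac{T_n}{\log n}\le\limsup_{n\to\infty}\frac{T_n}{\log n}\le\kappa .
$$

*The same inequalities hold for $\mathbb ET_n$.*

**Theorem 2.** *(a) If every $P\in\mathcal P$ has subexponential growth, then $T_n/\log n\to1/D$ almost surely and in $L^p$ for every $p<\infty$.*

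*(b) If every $P\in\mathcal P$ has polynomial growth, then $T_n=D^{-1}\log n+O(\log\log n)$ almost surely. The same estimate holds for $\mathbb ET_n$.*

*(c) Suppose that $D<2\alpha$. This holds if $\mathcal P=\emptyset$, and more generally if every $P\in\mathcal P$ has at most quadratic growth. Then there are $c,C>0$ such that, for all $n\ge1$ and $t\ge0$,*

$$
\mathbb P\Big(T_n\ge\frac{\log n}D+t\Big)\le Ce^{-Dt},\qquad
\mathbb P\Big(T_n\le\frac{\log n}D-t\Big)\le Ce^{-ct}.
$$

*In particular, $\mathbb ET_n=D^{-1}\log n+O(1)$ and $\operatorname{Var}T_n=O(1)$.*

Part (b) covers the fundamental groups of all complete finite-volume manifolds of pinched negative curvature. Part (c) covers all non-elementary hyperbolic groups and all finite-volume hyperbolic 3-manifold groups. As an illustration, the standard walk on the free group of rank $m$ has $G(g)$ proportional to $(2m-1)^{-|g|}$, so $D=\log(2m-1)$.

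Some hypothesis is necessary in Theorem 2(a), even for simple random walks.

**Theorem 3.** *For every $\varepsilon>0$ there are a finitely generated group $H$ and a finite symmetric generating set of $H*\mathbb Z$ whose simple random walk and word metric satisfy*

$$
\liminf_{n\to\infty}\frac{\mathbb ET_n}{\log n}\le\varepsilon,\qquad
\limsup_{n\to\infty}\frac{\mathbb ET_n}{\log n}\ge\frac15 .
$$

The two terms in $\kappa$ correspond to two ways of creating a deviation of size $r$. The walk can travel a distance $r$ and return, which has probability comparable to $b(r)$. It can also make two successive displacements of size at least $r$ in one peripheral coset, which has probability comparable to $a(r)^2$.

The main external tool is the relative Ancona inequality of [GGPY]. The second moment method was used for projections in [ST]. Lemma 7 is a version of Yang's extension lemma [Y]. Our treatment of sums over spheres is similar in spirit to [DWY], and the proof that $D<2\alpha$ adapts the parabolic gap idea of [DOP]. We do not treat mapping class groups or measures of infinite support.

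## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line. Put $L=\max\{|g|:\mu(g)>0\}$.

### Random walk facts

By the usual ping-pong argument on the Bowditch boundary, $\Gamma$ contains a free subgroup of rank two whose non-trivial elements are all loxodromic. This subgroup acts freely on $\Gamma$ and on each $\Gamma/P$. Hence the corresponding $\ell^2$ representations have no almost invariant vectors. By Kesten's criterion, the Markov operators on these spaces have norm at most some $\rho<1$.

It follows that $\|\mu^{*n}\|_2\le\rho^n$ and $\mu^{*n}(P)\le\rho^n$. Also, the kernel $G$ has operator norm at most $(1-\rho)^{-1}$ on $\ell^2(\Gamma)$. Reaching distance $r$ takes at least $r/L$ steps, so

$$
G(g)\le Ce^{-c|g|},\qquad a(r)+b(r)\le Ce^{-cr}\quad(r\ge0). \tag{1}
$$

The probability of hitting $y$ from $x$ is $G(x,y)/G(1)$. Hence $G(gh)\ge cG(g)G(h)$. In particular we have the *Harnack inequality*: moving either argument of $G$ to a neighbour changes its value by a bounded factor. This gives $G(g)\ge e^{-C|g|}$.

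### Quoted results

Choose the projections $\pi_Y$ equivariantly, and write $d_Y(x,y)=d(\pi_Y(x),\pi_Y(y))$.

Fix a sufficiently large constant $\epsilon_0$, and then a sufficiently large integer $R_0$. A vertex $v$ of a geodesic $\gamma$ is *deep* if it lies on a subsegment whose endpoints are both $\epsilon_0$-close to the same peripheral coset and are both at distance more than $R_0$ from $v$. Otherwise $v$ is *transient*. Endpoints are transient, and a transient vertex remains transient in any subsegment containing it.

Let $\tau(x,y)$ be the union of the sets $\operatorname{tr}\gamma$ over all geodesics $\gamma$ from $x$ to $y$. We use the following standard facts; see [S1, Lemmas 3.1 and 3.3] and [H, S2]. There is an integer $C_0\ge1$ such that:

**(G1)** In a geodesic triangle, each transient vertex of one side is within $C_0$ of a transient vertex of one of the other sides. In particular, $\tau(x,y)$ lies in the $C_0$-neighbourhood of $\operatorname{tr}\gamma$ for every geodesic $\gamma$ from $x$ to $y$.

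**(G2)** Let $\gamma$ be a geodesic from $x$ to $y$. If $p,q$ are consecutive transient vertices of $\gamma$, in this order, and $d(p,q)>C_0$, then some peripheral coset $Y$ satisfies

$$
d(p,\pi_Y(x))\le C_0,\qquad d(q,\pi_Y(y))\le C_0 .
$$

Conversely, if $d_Y(x,y)>C_0$, then $\gamma$ has consecutive transient vertices $p,q$ satisfying these two inequalities.

Let $I(x,y)$ be the $3C_0$-neighbourhood of $\tau(x,y)$. The relative Ancona inequality states:

**(A)** If $u\in I(x,y)$, then $G(x,y)\le C\,G(x,u)G(u,y)$.

This is [GGPY, Corollary 1.4] combined with the Harnack inequality; see also [DWY, Proposition 2.10]. A transient vertex at distance more than $R_0$ from both endpoints is a transition point in the sense of those papers. Near the endpoints, Harnack alone suffices.

### Geometric consequences

**Lemma 4.**

*(i) We have $d_Y(x,y)\le d(x,y)+2C_0$. If $y\in Y$, then $\pi_Y(x)\in I(x,y)$.*

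*(ii) If $v\in\tau(x,y)$, then $\min\{d_Y(v,x),d_Y(v,y)\}\le5C_0$ for every $Y$.*

*(iii) For all $x,y\in\Gamma$ there are $g\in\Gamma$ and $h,h'\in\Pi$ such that*

$$
g\in I(1,x)\cap I(1,gh)\cap I(1,gh'),\quad
gh\in I(1,x)\cap I(x,y),\quad
gh'\in I(1,y)\cap I(x,y).
$$

*(iv) Let $x_0,\dots,x_n$ be a path with steps of length at most $L$. For every $v\in\tau(x_0,x_n)$ and every index $i$, there is an index $j$ with $d(v,x_j)\le C\log(2+|j-i|)$.*

*Proof.* (i) Both statements are trivial if $d_Y(x,y)\le C_0$. Otherwise they follow from (G2).

(ii) Let $v$ be transient on a geodesic $[x,y]$. We may assume that $d_Y(v,x)$ and $d_Y(v,y)$ both exceed $C_0$. After possibly exchanging $x$ and $y$, the subsegment $[v,y]$ contains a vertex $p$ within $2C_0$ of $\pi_Y(x)$. Indeed, if $d_Y(x,y)>C_0$, apply (G2) to $[x,y]$ and note that $v$ is not strictly between the two resulting vertices. Otherwise apply (G2) to $[v,y]$.

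Now (G2) gives vertices $p',q'$, in this order on $[x,v]$, within $C_0$ of $\pi_Y(x)$ and $\pi_Y(v)$ respectively. Since $d(p',q')\le d(p',p)\le3C_0$, we get $d_Y(x,v)\le5C_0$.

(iii) Fix a geodesic from $x$ to $y$. Each of its transient vertices is $C_0$-close to $\tau(1,x)$ or to $\tau(1,y)$. The first lies in $\tau(1,x)$ and the last lies in $\tau(1,y)$. So there are equal or consecutive transient vertices $p,q$ with $d(p,\tau(1,x))\le C_0$ and $d(q,\tau(1,y))\le C_0$.

If $d(p,q)\le C_0$, take $g=p$ and $h=h'=1$. Otherwise take $Y$ from (G2), and set $g=\pi_Y(1)$, $gh=\pi_Y(x)$ and $gh'=\pi_Y(y)$. The assertions about $gh$ and $gh'$ are immediate, and (i) gives $g\in I(1,gh)\cap I(1,gh')$. If $|h|>C_0$, then $g\in I(1,x)$ by (G2). If $|h|\le C_0$, this follows from $d(g,p)\le2C_0$.

(iv) We refine the bisection argument of [S1, Lemma 4.3]. Cut the path at $i$. By (G1) and symmetry, we may assume that $v$ is $C_0$-close to $\tau(x_i,x_n)$. Now cut successively at $i+1,i+2,i+4,\dots$, applying (G1) each time. For some $l\ge0$, the point $v$ is within $(l+2)C_0$ of $\tau(x_{j_1},x_{j_2})$, where

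$$
i+\lfloor2^{l-1}\rfloor\le j_1\le j_2\le i+2^l .
$$

At most $l$ further bisections give $j\in[j_1,j_2]$ with $d(v,x_j)\le(2l+2)C_0+L$. ∎

## 3. Hitting estimates

Write $\mathbb P_z$ for the law of the walk started at $z$.

**Lemma 5.** *For all $z,u\in\Gamma$, we have $\mathbb P_z\big(\exists i:\ u\in I(z,X_i)\big)\le C\,G(z,u)$.*

*Proof.* Let $A$ be a finite subset of $\{y:u\in I(z,y)\}$. Let $e_A(y)$ be the probability that the walk from $y$ avoids $A$ at all positive times. Decomposing at the last visit to $A$ and using (A), we get

$$
\mathbb P_z(\text{hit }A)=\sum_{y\in A}G(z,y)e_A(y)
\le C\,G(z,u)\sum_{y\in A}G(u,y)e_A(y).
$$

The last sum is $\mathbb P_u(\text{hit }A)\le1$. Now exhaust the set $\{y:u\in I(z,y)\}$ by finite subsets. ∎

**Lemma 6.** *Let $X'$ be an independent copy of $X$. For all $z$, $Y$ and $r\ge0$,*

$$
\mathbb P_z\Big(\sup_i d_Y(z,X_i)\ge r\Big)\le C\,a(r), \tag{2}
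$$

$$
\mathbb P\Big(\sup_{i,j}d(1,\tau(X_i,X'_j))\ge r\Big)\le C\sum_{g\in\Gamma}G(g)^2\,a(r-3C_0-|g|)^2, \tag{3}
$$

$$
\mathbb P\Big(\sup_i d(1,\tau(z,X_i))\ge r\Big)\le Ce^{-cr}. \tag{4}
$$

*Proof.* For (2) we may assume $r>C_0$. Put $g=\pi_Y(z)$. If $d_Y(z,X_i)\ge r$, then $\pi_Y(X_i)=gh$ for some $h\in\Pi$ with $|h|\ge r$, and $gh\in I(z,X_i)$ by (G2). Lemma 4(i) and (A) give $G(z,gh)\le CG(z,g)G(h)\le CG(h)$. Apply Lemma 5 and sum over $h$.

For (3), apply Lemma 4(iii) with $x=X_i$ and $y=X'_j$. If $d(1,\tau(x,y))\ge r$, then $|h|,|h'|\ge r-3C_0-|g|$. By independence, Lemma 5 and (A), the probability that a given triple $(g,h,h')$ arises for some $i,j$ is at most

$$
C\,G(gh)G(gh')\le C\,G(g)^2G(h)G(h').
$$

Now sum over the triples.

For (4), the same argument with $x=z$ and $y=X_i$ gives the bound

$$
C\sum_{g\in I(1,z)}G(g)\,a(r-3C_0-|g|).
$$

The set $I(1,z)$ lies within $4C_0$ of a single geodesic from $1$. It therefore contains boundedly many elements of each length, and (1) completes the proof. ∎

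## 4. The two exponents

**Lemma 7.** *There is $K_0\in\mathbb N$ such that, for all $g,h\in\Gamma$, some $f=f(g,h)$ satisfies $|f|\le K_0$ and $d(g,\tau(1,gfh))\le K_0$. Consequently,*

$$
\big||gfh|-|g|-|h|\big|\le3K_0,\qquad G(gfh)\ge c\,G(g)G(h). \tag{5}
$$

*Proof.* Choose $K$ so that the right side of (4) at $r=K$ is at most $1/4$. Choose $m$ with $\mathbb P(|X_m|\le3K+C_0)\le1/4$. Since $X_m^{-1}$ has the same law as $X_m$, some value $f$ of $X_m$ satisfies

$$
d(1,\tau(g^{-1},f))\le K,\qquad d(1,\tau(h,f^{-1}))\le K,\qquad |f|>3K+C_0 .
$$

The second inequality gives $|fh|\ge|f|+|h|-2K$. Thus every vertex of a geodesic from $f$ to $fh$ has length at least $|fh|-|h|>K+C_0$. The first inequality and (G1) now give $d(1,\tau(g^{-1},fh))\le K+C_0$. Translate by $g$ and take $K_0\ge\max\{mL,K+C_0\}$. Then (5) follows from the triangle and Harnack inequalities. ∎

**Proposition 8.**

*(i) The limit $D$ exists in $(0,\infty)$, and $b(r)\le Ce^{-Dr}$ for all real $r$.*

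*(ii) If $\mathcal P\ne\emptyset$, the limit $\alpha$ exists in $(0,\infty)$, and $a(r)\ge ce^{-\alpha r}$ for $r\ge0$.*

*(iii) If $D<2\alpha$, then $b(r)\ge ce^{-Dr}$ for $r\ge0$.*

*Proof.* (i) For integers $r\ge0$ put $\sigma(r)=\sum_{|g|=r}G(g)^2$. Harnack gives $\sigma(r+1)\le C\sigma(r)$.

On pairs with $|g|=r$ and $|h|=t$, the map $(g,h)\mapsto gfh$ has uniformly bounded fibres. Indeed, $g$ has prescribed length and lies within $K_0+C_0$ of a fixed geodesic from $1$ to the image. So (5) gives

$$
\sigma(r)\sigma(t)\le C\sum_{|j-r-t|\le3K_0}\sigma(j).
$$

Taking $t=3K_0+1$ shows that $\sigma(r)\le C\sigma(r+1)$. Consecutive values of $\sigma$ are thus comparable, and

$$
\sigma(r)\sigma(t)\le C\sigma(r+t). \tag{6}
$$

By Fekete's lemma, $D=\lim-r^{-1}\log\sigma(r)$ exists and $\sigma(r)\le Ce^{-Dr}$. It is positive by (1) and finite by Harnack. Summing over spheres proves (i).

(ii) For $r>0$, the number $a(r)$ is the expected number of visits to $\{h\in\Pi:|h|\ge r\}$. From any point of $P$, the expected number of visits to $P$ is at most $a(0)$. Hence

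$$
\max_{P\in\mathcal P}\ \mathbb P\big(\exists i:\ X_i\in P,\ |X_i|\ge r\big)\ge c\,a(r). \tag{7}
$$

Let $q(r)$ be the supremum over $z$ and $Y$ of the probability in (2). By (2) and (7), $q$ is comparable to $a$.

One step moves a projection by at most $L'=L+2C_0$. Stopping when the projection has first moved by at least $r$ gives $q(r+t+L')\le q(r)q(t)$. As $q$ is non-increasing and equals $1$ on $(-\infty,0]$, the function $r\mapsto q(r-L')$ is submultiplicative on $[0,\infty)$. Fekete's lemma gives the limit and the lower bound. The limit is positive by (1). It is finite by Harnack, because the peripheral subgroups are infinite and finitely generated.

(iii) Choose $\eta>0$ with $D+2\eta<2\alpha$. Given $w$ with $|w|=r+t$, fix a geodesic from $1$ to $w$. Let $p$ be its last transient vertex with $|p|\le r$, and let $q$ be its first with $|q|\ge r$. Write $|p|=r-i$, $|q|=r+j$ and $h=p^{-1}q$. Two applications of (A) give

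$$
G(w)\le C\,G(p)\,G(h)\,G(q^{-1}w).
$$

By (G2), $h$ lies in $B\Pi B$, where $B$ is the ball of radius $C_0$. By Harnack, the sum of $G(h)^2$ over the elements of $B\Pi B$ of length $i+j$ is at most

$$
C\,a(i+j-2C_0)^2\le Ce^{-(D+2\eta)(i+j)}.
$$

Therefore

$$
\sigma(r+t)\le C\sum_{i=0}^r\sigma(r-i)e^{-(D+2\eta)i}\ \sum_{j=0}^t\sigma(t-j)e^{-(D+2\eta)j}.
$$

By (6), $\sigma(r-i)\le C\sigma(r)/\sigma(i)\le C\sigma(r)e^{(D+\eta)i}$, and similarly for $\sigma(t-j)$. Hence $\sigma(r+t)\le C\sigma(r)\sigma(t)$. Fekete's lemma now gives $\sigma(r)\ge ce^{-Dr}$. ∎

**Proposition 9.**

*(i) If the peripheral subgroups have subexponential growth, then $D\le2\alpha$.*

*(ii) If they have polynomial growth, then for $r\ge0$,*

$$
a(r)\le C(1+r)^Ce^{-Dr/2},\qquad b(r)\ge c(1+r)^{-C}e^{-Dr}.
$$

*(iii) If they have at most quadratic growth, then $D<2\alpha$.*

*Proof.* If $\mathcal P=\emptyset$, everything follows from Proposition 8(iii). Assume $\mathcal P\neq\emptyset$, and let $\operatorname{vol}(r)=\#\{h\in\Pi:|h|\le r\}$. Peripheral subgroups are undistorted [O], so each growth hypothesis passes to $\operatorname{vol}$.

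By Proposition 8(ii), $a(2r)\le a(r)/2$ for large $r$. For such $r$, Cauchy–Schwarz gives

$$
a(r)^2\le4\big(a(r)-a(2r)\big)^2\le4\operatorname{vol}(2r)\,b(r). \tag{8}
$$

This proves (i) and the first estimate in (ii). The second estimate follows from Proposition 8(iii) if $D<2\alpha$. If $D=2\alpha$, it follows from (8) and Proposition 8(ii).

For (iii), we first show, without any growth assumption, that

$$
\sum_{h\in P}G(h)^2e^{D|h|}<\infty\qquad(P\in\mathcal P). \tag{9}
$$

The map $\Gamma\times P\to\Gamma$, $(g,h)\mapsto w=gfh$, has uniformly bounded fibres. Indeed, $gf$ belongs to $Y=wP$ and is within $2K_0$ of $\tau(1,w)$. By Lemma 4(i) and (ii), it is within bounded distance of $\pi_Y(1)$ or of $w$. So $w$ leaves boundedly many choices for $gf$ and $f$, and these determine $g$ and $h$.

For $0\le s<D$, the sum $Z(s)=\sum_gG(g)^2e^{s|g|}$ is finite. By (5),

$$
Z(s)\sum_{h\in P}G(h)^2e^{s|h|}\le C\,Z(s),
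$$

with $C$ independent of $s$. Divide by $Z(s)$ and let $s\uparrow D$ to obtain (9).

Now suppose that the growth is at most quadratic and that $D=2\alpha$. For a large integer $R$, let $\Pi_R=\{h\in\Pi:R\le|h|<4R\}$. For $R\le r\le2R$ we have $a(r)-a(4R)\ge a(r)/2\ge ce^{-\alpha r}$. Multiplying by $e^{\alpha r}$ and summing over the integers $r$ in this range gives

$$
\sum_{h\in\Pi_R}G(h)e^{\alpha|h|}\ge cR .
$$

By Cauchy–Schwarz,

$$
\sum_{h\in\Pi_R}G(h)^2e^{D|h|}\ge\frac{cR^2}{\operatorname{vol}(4R)} .
$$

The right side is bounded away from zero as $R\to\infty$. This contradicts (9). ∎

## 5. Upper bounds

Define

$$
U_n=\max_{i\le n}d(X_i,\tau(1,X_n)),\qquad V_n=\max_{v\in\tau(1,X_n)}d(v,\omega_n).
$$

By (G2), consecutive transient vertices of a geodesic from $1$ to $X_n$ are at distance at most $M_n+2C_0$. Together with (G1), this gives

$$
\max\{T_n,T_n^{\rm tr}\}\le\max\{U_n,\ V_n+M_n/2\}+C_0. \tag{10}
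$$

**Proposition 10.** *Suppose that $a(r)\le A(1+r)^Ae^{-\beta r}$ for all $r\ge0$, where $A,\beta>0$. Then, for $N\ge1$ and $r\ge0$,*

$$
\mathbb P\Big(\max_{n\le N}M_n\ge r\Big)\le CN(1+r)^Ce^{-\beta r}, \tag{11}
$$

$$
\mathbb P\Big(\max_{n\le N}\max\{T_n,T_n^{\rm tr}\}\ge r\Big)\le CN\big(e^{-Dr}+(1+r)^Ce^{-2\beta r}\big). \tag{12}
$$

The hypothesis holds for every $0<\beta<\alpha$, with a suitable $A$.

*Proof.* We may assume that $r$ is a large integer. By symmetry of $\mu$, the past and the future seen from $X_i$ are initial segments of two independent $\mu$-walks.

*Step 1: the bound for $U_n$.* Sum (3) over $i\le N$ and use Proposition 8(i):

$$
\mathbb P\Big(\max_{n\le N}U_n\ge r\Big)\le CN\sum_{j\ge0}e^{-Dj}a(r-3C_0-j)^2 .
$$

The sum is at most $Ce^{-Dr}$ if $2\beta>D$. It is at most $C(1+r)^Ce^{-2\beta r}$ if $2\beta\le D$.

*Step 2: the bound for $V_n$.* Suppose that $v\in\tau(1,X_n)$ and $d(v,\omega_n)\ge s$. Let $X_i$ be a point of $\omega_n$ closest to $v$. Take $j$ from Lemma 4(iv), and put $m=|j-i|$. Then

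$$
m\ge e^{s/C}-2,\qquad d(X_i,X_j)\le2C\log(2+m).
$$

Balls grow at most exponentially. So, for fixed $i$ and $j$, the second inequality has probability at most $(2+m)^{C}\rho^m$, with a larger $C$. Summing over $i,j\le N$ gives

$$
\mathbb P\Big(\max_{n\le N}V_n\ge s\Big)\le CN\exp(-ce^{cs}).
$$

From now on let $s=C_1\log(2+r)$, with $C_1$ so large that this bound is at most $CNe^{-r^2}$.

*Step 3: the bound for $M_n$.* Suppose that $V_n<s$ and $d_Y(1,X_n)\ge r$. By (G2), $d(X_i,Y)\le s+C_0$ for some $i\le n$. Thus $X_i^{-1}Y$ is one of the at most $C(1+r)^C$ peripheral cosets meeting the ball of radius $s+C_0$ about $1$.

Fix $i$ and one such coset. Let $\xi$ and $\xi'$ be the largest displacements of the projections to this coset of the past and the future seen from $X_i$. They are independent, and the event under consideration forces $\xi+\xi'\ge r$. By (2),

$$
\mathbb P(\xi+\xi'\ge r)\le C\sum_{t=0}^ra(t)a(r-t)\le C(1+r)^Ce^{-\beta r}.
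$$

Summing over $i$ and the cosets, and adding the bound from Step 2, proves (11).

Finally, if $V_n<s$ and $V_n+M_n/2+C_0\ge r$, then $M_n\ge2(r-s-C_0)$. Since $e^{2\beta s}$ is polynomial in $r$, the bound (12) follows from (10), (11) and Steps 1 and 2. ∎

## 6. Lower bounds

**Lemma 11.** *Let $(A_i)_{i\in J}$ be a finite family of events, each of probability $p>0$. Let $B_i\subset A_i$ satisfy $\mathbb P(B_i)\le\eta p$, and put $W=\sum_i\mathbf 1_{A_i}$. Then*

$$
\mathbb P(\text{no }A_i\setminus B_i\text{ occurs})\le2\eta+\frac{4\operatorname{Var}W}{(|J|p)^2}.
$$

*Proof.* If no $A_i\setminus B_i$ occurs, then $W<|J|p/2$ or $\sum_i\mathbf 1_{B_i}\ge|J|p/2$. Apply the inequalities of Chebyshev and Markov. ∎

Put $R_n=\max_{i\le n}\min_\gamma d(X_i,\gamma)$, where $\gamma$ ranges over the geodesics from $1$ to $X_n$. Then

$$
R_n\le T_n,\qquad R_n\le U_n\le T_n^{\rm tr}.
$$

**Proposition 12.** *There is an integer $C_2$ such that the following holds for all large integers $r$, all $K\ge0$ and all $N\ge4C_2r$:*

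$$
\mathbb P\Big(\inf_{n\ge N}R_n<r-3K-C_0\Big)\le Ce^{-cK}+\frac{Ce^{-Dr}}{N\,b(r)^2}. \tag{13}
$$

*If $\mathcal P\ne\emptyset$, then also*

$$
\mathbb P\Big(\inf_{n\ge N}M_n<r-2K\Big)\le Ce^{-cK}+\frac{Cr}{N\,a(r)}, \tag{14}
$$

$$
\mathbb P\Big(\inf_{n\ge N}U_n<r-K-7C_0\Big)\le Ce^{-cK}+\frac{Cr}{N\,a(r)^2}. \tag{15}
$$

*Proof.* Put $m=C_2r$. Choose $C_2$ so large that $\rho^m=o(b(r))$, and also $\rho^m=o(a(r))$ if $\mathcal P\ne\emptyset$. We apply Lemma 11 with $J=\{0,\dots,\lfloor N/2\rfloor\}$.

For (13), let $A_i$ be the following event: within $m$ steps after time $i$, the walk reaches distance at least $r$ from $X_i$ and then returns to $X_i$. On $A_i$, let $t_i$ be the first such return time. Put $p=\mathbb P(A_0)$.

*Step 1: $p$ is comparable to $b(r)$.* Let $\Xi$ count the times $j$ such that $|X_j|\ge r$ and the walk visits $1$ after time $j$. Then $\mathbb E\Xi=b(r)/G(1)$. Since the kernel $G$ is bounded on $\ell^2(\Gamma)$,

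$$
\mathbb E\Xi^2\le\frac2{G(1)}\sum_{|z|,|z'|\ge r}G(z)G(z,z')G(z')\le C\,b(r).
$$

The inequalities $(\mathbb E\Xi)^2/\mathbb E\Xi^2\le\mathbb P(\Xi>0)\le\mathbb E\Xi$ show that $\mathbb P(\Xi>0)$ is comparable to $b(r)$. A visit to $1$ after time $m$ has probability at most $C\rho^m=o(b(r))$. Hence $cb(r)\le p\le b(r)$.

*Step 2: overlapping loops.* We claim that

$$
\sum_{j=0}^{m}\mathbb P(A_0\cap A_j)\le Ce^{-Dr}. \tag{16}
$$

The term $j=0$ is $p\le Ce^{-Dr}$. By the Markov property, the outcomes with $t_0\le j$ contribute at most $mp^2\le Ce^{-Dr}$ in total.

Suppose that $0<j<t_0$. Put $g=X_j$, and let $z$ be a point with $d(g,z)\ge r$ visited between times $j$ and $t_j$. According to the position of $t_0$, the walk visits one of the following sequences in order, beginning at time $j$:

$$
(g,z,g,1),\qquad(g,z,1,g),\qquad(g,1,z,g).
$$

Sum over the four visiting times and over $g$ and $z$. The first sequence contributes at most

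$$
\sum_gG(g)^2\sum_{z:\,d(g,z)\ge r}G(g,z)^2=b(0)\,b(r).
$$

For the other two, note that $|z|\ge r-|g|$. By Cauchy–Schwarz and Proposition 8(i), each contributes at most

$$
\begin{aligned}
\sum_gG(g)^2\sum_{z:\,d(g,z)\ge r}G(g,z)G(z)
&\le\sum_gG(g)^2\sqrt{b(r)\,b(r-|g|)}\\
&\le Ce^{-Dr}\sum_gG(g)^2e^{D|g|/2}\le Ce^{-Dr}.
\end{aligned}
$$

This proves (16). The events $A_i$ and $A_j$ are independent when $|i-j|\ge m$, so $\operatorname{Var}W\le C|J|e^{-Dr}$.

*Step 3: most loops go far from every geodesic.* On $A_i$, condition on the increments between times $i$ and $t_i$. Translate the path so that $X_i=X_{t_i}=1$, and let $z$ be the first point of the loop with $|z|\ge r$. The past before $i$ and the future after $t_i$ are still independent $\mu$-walks from $1$. Let $x$ be the translated starting point.

Apply (4) three times. Outside an event $B_i$ of conditional probability at most $Ce^{-cK}$, every point $y$ of the future satisfies

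$$
d(1,\tau(x,y))\le K,\qquad d(1,\tau(z,x))\le K,\qquad d(1,\tau(z,y))\le K.
$$

In that case, any geodesic from $x$ to $y$ contains a vertex $u$ with $|u|\le K+C_0$. For a vertex $v$ between $x$ and $u$ on this geodesic,

$$
d(z,v)\ge d(z,x)-d(x,u)\ge(|z|+|x|-2K)-(|x|+K+C_0)\ge r-3K-C_0 .
$$

The same estimate holds between $u$ and $y$. Thus $A_i\setminus B_i$ implies $R_n\ge r-3K-C_0$ for every $n\ge N$. Lemma 11 gives (13).

*Step 4: peripheral excursions.* By (7) and the choice of $m$, there is $P\in\mathcal P$ such that the walk hits $\{h\in P:|h|\ge r\}$ within $m$ steps with probability at least $ca(r)$. Call such a path, stopped at the hitting time, an *excursion*.

For (14), let $A_i$ be the event that the increments after time $i$ begin with an excursion. For (15), require two consecutive excursions. The probability $p$ of $A_i$ is at least $ca(r)$ in the first case and at least $ca(r)^2$ in the second. In both cases $A_i$ depends on at most $2m$ consecutive increments, so $\operatorname{Var}W\le4m|J|p$.

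Condition on the excursions and translate so that $X_i=1$. The final point of the excursions is $h$ in the first case and $hh'$ in the second, where $h,h'\in P$ have length at least $r$. By (2), outside an event $B_i$ of conditional probability at most $Ce^{-cK}$, the whole past projects to $P$ within $K$ of $1$, and the whole future projects within $K$ of the final point.

In the first case this gives $M_n\ge r-2K$ for all $n\ge N$. In the second case, let $x$ be the translated starting point and let $y$ be a point of the future. By Lemma 4(ii), every $v\in\tau(x,y)$ projects within $K+5C_0$ of $1$ or of $hh'$. Both points are at distance at least $r$ from $h$. Lemma 4(i) therefore gives $d(h,v)\ge r-K-7C_0$. Lemma 11 now proves (14) and (15). ∎

## 7. Proofs of Theorems 1 and 2

Proposition 10 controls all $n\le N$, and Proposition 12 controls all $n\ge N$. For the almost sure statements it therefore suffices to apply Borel–Cantelli along $N=2^j$.

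**Proof of Theorem 1.** Fix a small $\delta>0$ and $0<\beta<\alpha$. In (11) take $r=(1+\delta)\beta^{-1}\log N$. In (12) take $r=(1+\delta)\log N/\min\{D,2\beta\}$. Both probabilities are $O(N^{-c})$. Letting $\delta\downarrow0$ and $\beta\uparrow\alpha$ gives all the almost sure upper bounds.

For the lower bounds take $K=\delta\log N$. In (13), (14) and (15), take $r$ to be the integer part of

$$
\frac{(1-\delta)\log N}{D},\qquad\frac{(1-\delta)\log N}{\alpha},\qquad\frac{(1-\delta)\log N}{2\alpha},
$$

respectively. The last two are needed only if $\mathcal P\neq\emptyset$. Since $b(r)=e^{-Dr+o(r)}$ and $a(r)=e^{-\alpha r+o(r)}$, the probabilities are again $O(N^{-c})$. Letting $\delta\downarrow0$, we obtain almost surely

$$
\liminf\frac{R_n}{\log n}\ge\frac1D,\qquad
\liminf\frac{M_n}{\log n}\ge\frac1\alpha,\qquad
\liminf\frac{U_n}{\log n}\ge\frac1{2\alpha}.
$$

These imply all the almost sure lower bounds.

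By (11) and (12), the variables $T_n/\log n$, $T_n^{\rm tr}/\log n$ and $M_n/\log n$ have exponential tails, uniformly in $n\ge2$. All their powers are therefore uniformly integrable. This gives the statements about $L^p$ convergence and expectations. ∎

**Proof of Theorem 2.** (a) Proposition 9(i) gives $\kappa=1/D$. Apply Theorem 1(b) and uniform integrability.

(b) By Proposition 9(ii), we can use $\beta=D/2$ in Proposition 10. The right side of (12) is then at most $CN(1+r)^Ce^{-Dr}$. The last term of (13) is at most $C(1+r)^Ce^{Dr}/N$.

Let $A$ be a large constant. In (12) take $r=(\log N+A\log\log N)/D$. In (13) take $r=\lfloor(\log N-A\log\log N)/D\rfloor$ and $K=A\log\log N$. Both probabilities are $O((\log N)^{-2})$, which is summable along $N=2^j$. This proves the almost sure statement and the lower bound for the expectation. Integrating (12) gives the upper bound for the expectation.

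(c) The sufficient condition for $D<2\alpha$ is Proposition 9(iii). The upper tail follows from (12) with $D/2<\beta<\alpha$.

For the lower tail, the event is empty unless $t\le D^{-1}\log n$. By increasing $C$, we may also assume that $t$, and hence $n$, is large. Apply (13) with

$$
N=n,\qquad r=\lfloor D^{-1}\log n-t/2\rfloor,\qquad K=t/12 .
$$

Then $r-3K-C_0>D^{-1}\log n-t$. By Proposition 8(iii), the right side of (13) is at most $Ce^{-ct}+Ce^{Dr}/n\le Ce^{-ct}$. ∎

## 8. A simple random walk with no tracking constant

We prove Theorem 3. The group $H$ will look virtually free at some scales, and like a permutational lamplighter group at others.

Choose $m\ge3$ so large that

$$
\rho_m=\frac{2\sqrt{2m-1}+3}{2m+3}\qquad\text{satisfies}\qquad\frac1{2\log(1/\rho_m)}<\varepsilon .
$$

A *marked group* will mean a group with a generating tuple $(\lambda,x_1,\dots,x_m)$ such that $\lambda^2=1$. Quotient maps respect the markings. A *relation* is any word representing the identity.

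For marked groups $A$ and $B$, let $A\otimes B$ be the subgroup of $A\times B$ generated by the pairs of corresponding generators. A word is a relation of $A\otimes B$ exactly when it is a relation of both $A$ and $B$.

Let $F$ be the free group on $x_1,\dots,x_m$, and let $\varphi:F\to\mathbb Z$ send each $x_i$ to $1$. Define

$$
\Lambda_\infty=\Big(\bigoplus_{j\in\mathbb Z}\langle\lambda_j\rangle\Big)\rtimes F,\qquad
\lambda_j^2=1,\qquad x_i\lambda_jx_i^{-1}=\lambda_{j+1},
$$

and mark it using $\lambda=\lambda_0$.

For $1\le N<\infty$, let $\Lambda_N$ be the multiple HNN extension of the finite group $\bigoplus_{|j|\le N}\langle\lambda_j\rangle$ with stable letters $x_1,\dots,x_m$ and relations $x_i\lambda_jx_i^{-1}=\lambda_{j+1}$ for $-N\le j<N$. Each $\Lambda_N$ is a virtually free marked group. The presentations give quotient maps $\Lambda_N\to\Lambda_{N+1}$ with direct limit $\Lambda_\infty$. Hence $\Lambda_N$ and $\Lambda_\infty$ have the same relations up to any given length, once $N$ is large.

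Let $H$ be a marked group that surjects onto $\Lambda_\infty$. Then $H*\langle t\rangle$ is non-trivially hyperbolic relative to $H$. Give it the generating set

$$
S=\{\lambda,x_1^{\pm1},\dots,x_m^{\pm1},t^{\pm1}\},
$$

which has $2m+3$ distinct elements. Let $e_n(H)=\mathbb ET_n/\log n$ for the corresponding simple random walk and word metric. This number depends only on the relations of length at most $4n$ in $H*\langle t\rangle$. By the normal form theorem for free products, it depends only on the relations of length at most $4n$ in $H$.

**Lemma 13.** *If $Q$ is a finite marked group and $N<\infty$, then $\lim_ne_n(Q\otimes\Lambda_N)<\varepsilon$.*

*Proof.* The group $Q\otimes\Lambda_N$ has finite index in $Q\times\Lambda_N$, so it is virtually free. Its free product with $\mathbb Z$ is non-elementary hyperbolic. By Theorem 2, applied with $\mathcal P=\emptyset$, the limit is $1/D$.

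The $x_i$ freely generate a free subgroup. By Kesten's formula, $\sum_i(x_i+x_i^{-1})$ has norm $2\sqrt{2m-1}$ in the regular representation. The Markov operator therefore has norm at most $\rho_m$. This gives $b(r)^{1/2}\le\sum_{j\ge r}\rho_m^j$, so $D\ge2\log(1/\rho_m)$. ∎

**Lemma 14.** *If $Q$ is a finite marked group, then*

$$
\liminf_ne_n(Q\otimes\Lambda_\infty)\ge\frac1{2\log9}>\frac15 .
$$

*Proof.* Put $H=Q\otimes\Lambda_\infty$ and use the peripheral structure $\mathcal P=\{H\}$. Constants may depend on $Q$. Fix a small $\delta>0$, and set

$$
r=\Big\lfloor\frac{(1-\delta)\log n}{\log9}\Big\rfloor,\qquad K=\delta\log n .
$$

We will pair sample paths that have the same endpoints and, with high probability, lie far apart.

*The pairing.* Consider the $m^{2r}$ words $uv$, where $u$ has length $r$ in the letters $x_i$ and $v$ has length $r$ in the letters $x_i^{-1}$. At least $m^{2r}/|Q|$ of them have the same image in $Q$. This image lies in the image of $\ker\varphi$, which is a finite group. So there is a word $f\in\ker\varphi$, of length bounded in terms of $Q$, such that all the corresponding words $w=uvf$ are trivial in $Q$. Let $\mathcal W$ be the set of these words $w$.

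Every $w\in\mathcal W$ commutes with $\lambda$ in $Q$. It also commutes with $\lambda$ in $\Lambda_\infty$, because $\varphi(w)=0$. Thus $w\lambda=\lambda w$ in $H$.

Divide the $n$ increments into consecutive blocks of length $\ell=2r+|f|+1$, with a remainder at the end. Define an involution $\iota$ of $S^n$ by interchanging $w\lambda$ and $\lambda w$, for $w\in\mathcal W$, in every block of either form. It preserves the uniform measure, the positions at the ends of the blocks, and the endpoint $X_n$.

Let $\omega_n'$ be the path obtained after applying $\iota$. Comparing both paths with one geodesic from $1$ to $X_n$ gives

$$
2\,\mathbb ET_n\ge\mathbb E\,d_{\rm Haus}(\omega_n,\omega_n'). \tag{17}
$$

*A good block.* The blocks are independent. Each has the form $w\lambda$, with $w\in\mathcal W$, with probability

$$
p=|\mathcal W|(2m+3)^{-\ell}\ge c\Big(\frac m{2m+3}\Big)^{2r}\ge c\,9^{-r}.
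$$

In particular $pn/\ell\to\infty$.

Given such a block, translate the path so that the block starts at $1$. Call the block *good* if the whole past projects to $H$ within $K$ of $1$, and the whole future projects within $K$ of $w\lambda$. By (2), the conditional probability that the block is not good is at most $Ce^{-cK}$. By Lemma 11, a good block exists with probability tending to one.

*The distance between the two paths.* Consider a good block, translated as above, with $w=uvf$. The modified path visits $z=\lambda u$. We bound the distance from $z$ to each part of the original path.

Extend $\varphi$ to $H*\langle t\rangle$ by sending $\lambda$ and $t$ to $0$. This extension is $1$-Lipschitz and $\varphi(z)=r$. So $z$ is at distance at least $r$ from both $1$ and $w\lambda$. By Lemma 4(i), it is at distance at least $r-K-2C_0$ from the past and from the future.

The remaining points are the prefixes $w'$ of $w$. In $\Lambda_\infty$ we have

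$$
z^{-1}w'=\lambda_{-r}\,u^{-1}w' .
$$

The image in $\Lambda_\infty$ of a word of length at most $r$ involves only elements $\lambda_j$ with $|j|<r$. Hence $d(z,w')>r$.

It follows that $d_{\rm Haus}(\omega_n,\omega_n')\ge r-K-2C_0$ with probability tending to one. Apply (17) and let $\delta\downarrow0$. ∎

**Proof of Theorem 3.** Start with $H_1=\Lambda_1$, corresponding to $Q_1$ trivial and $N_1=1$, and put $n_0'=1$. Suppose that $H_j=Q_j\otimes\Lambda_{N_j}$ has been constructed, with $Q_j$ and $N_j$ finite. Make the following choices in order.

1. By Lemma 13, choose $n_j>n'_{j-1}$ with $e_{n_j}(H_j)<\varepsilon$.
2. The group $H_j$ is virtually free, hence residually finite. Choose a finite quotient $Q_{j+1}$ of $H_j$ with the same relations of length at most $4n_j$.
3. By Lemma 14, choose $n_j'>n_j$ with $e_{n_j'}(Q_{j+1}\otimes\Lambda_\infty)>1/5$.
4. Choose $N_{j+1}\ge N_j$ so large that $H_{j+1}=Q_{j+1}\otimes\Lambda_{N_{j+1}}$ and $Q_{j+1}\otimes\Lambda_\infty$ have the same relations of length at most $4n_j'$.

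Both $Q_{j+1}$ and $\Lambda_{N_{j+1}}$ are quotients of $H_j$. So there are quotient maps $H_j\to H_{j+1}\to Q_{j+1}$. In particular, $H_j$ and $H_{j+1}$ have the same relations of length at most $4n_j$.

Let $H$ be the direct limit of the groups $H_j$. It surjects onto $\Lambda_\infty$, and for each $j$ it has the same relations as $H_j$ up to length $4n_j$. Since $n_j<n_j'<n_{j+1}$, we conclude that

$$
e_{n_j}(H)<\varepsilon\qquad\text{and}\qquad e_{n_j'}(H)>\frac15
$$

for every $j$. ∎
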